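\documentclass[twocolumn,pra,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Universal bounds on the condensate fraction of a trapped interacting Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how large the condensate fraction of harmonically trapped bosons can be when the strength, range and shape of the repulsion are varied. The pair potential is nonnegative and of positive type, and the energy of a single pair is small compared with $k_BT$. The total mean field may be arbitrarily strong. For the exact Gibbs state at large $N$ we prove that the maximal fraction equals $1-(T/T_0)^3$ below a universal value of $T/T_0$, where $T_0$ is the ideal-gas critical temperature. Above $T_0$ the maximal fraction does not vanish, but is bounded above and below by constant multiples of $(T_0/T)^6$. The lower bound is reached by smooth central forces that are repulsive at every distance. Repulsion can therefore raise the condensation temperature in a harmonic trap by an arbitrarily large factor.
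\end{abstract}
\maketitle

\section{introduction}
The condensate fraction and the transition temperature $T_c$ were among the first quantities measured after Bose-Einstein condensation (BEC) was reached in trapped atomic vapors\cite{Anderson,Ensher}. Repulsion is generally expected to reduce both, because it lowers the density at the trap center\cite{Holzmann}. For contact interactions the negative shift of $T_c$ has been calculated to first\cite{Giorgini} and second order\cite{Arnold} in the scattering length $a_s$, and it has been measured\cite{Smith}. From numerical solutions of the mean-field equations, Yang, Liu and Feng\cite{Yang} concluded that $T_c$ falls as the coupling grows, and that $N_0/N=1-(T/T_c)^\gamma$ with a coupling-independent index $\gamma\approx2.3$. This fit cannot be exact for all couplings, since the ideal gas has $\gamma=3$. It does raise the question of which statements about $N_0/N$ are independent of the interaction.

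Rigorous results give a partial answer. In the Gross-Pitaevskii limit the fraction keeps its ideal value\cite{DSY}. The work closest to ours is that of Deuchert and Seiringer\cite{DS}. They derived Hartree theory for a fixed positive-type potential whose Hessian is smaller than that of the trap, and they proved that $T_c$ is lowered at sufficiently small coupling. A semiclassical functional for Coulomb repulsion was recently analyzed in Ref.~\cite{Bae}, without a many-body derivation. For the uniform gas there are upper bounds on the condensate\cite{Roepstorff,Leggett} and on $T_c$\cite{SU,Nam}. To our knowledge, no optimal bound valid at all couplings has been given for a trap.

The ideal gas in the potential $\frac12m\omega^2r^2$ condenses at $k_BT_0=\hbar\omega[N/\zeta(3)]^{1/3}$, and $N_0/N\to1-t^3$ for $t=T/T_0<1$. We add a continuous even pair potential $U\ge0$ of positive type, meaning that its Fourier transform is nonnegative. It may depend on $N$ in any way, provided that
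\begin{equation}
\kappa=U(0)/k_BT\to0\qquad(N\to\infty).\label{adm}
\end{equation}
Let $N_0$ be the largest eigenvalue of the one-body density matrix in the exact grand-canonical state with mean number $N$. Let $\Phi(t)$ be the supremum of $\limsup N_0/N$ over all such sequences of potentials at fixed $t$. We prove that there are absolute constants $t_*,c,C>0$ such that
\begin{align}
&\Phi(t)+t^3\Phi(t)^{3/2}\le1&&(t>0),\label{A}\\
&\Phi(t)=1-t^3&&(t\le t_*),\label{B}\\
&c(1+t)^{-6}\le\Phi(t)\le Ct^{-6}&&(t>0).\label{C}
\end{align}
For each $t$, the lower bound in Eq.~(\ref{C}) is realized by a smooth, radial, strictly decreasing potential. This potential has the scaling of Ref.~\cite{DS} and meets every hypothesis made there except the Hessian bound. Thus the sign of the weak-coupling shift can be reversed, and $T_c/T_0$ has no upper bound.

Condition (\ref{adm}) admits the mean-field scaling at every coupling, including couplings that diverge with $N$. It also admits approximations to a contact potential whose range lies between the thermal wavelength $\lambda_T$ and the cloud size. It does not admit ranges below $\lambda_T$ at fixed $a_s/\lambda_T$, where exchange contributes at leading order.

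Section II reduces the problem to an ideal gas in an effective potential and derives a translation inequality. Section III proves Eqs.~(\ref{A})--(\ref{C}), and Sec.~IV is a summary.

\section{Mean-field theory}
We measure energies in units of $k_BT_0$ and lengths in units of $(2k_BT_0/m\omega^2)^{1/2}$. The temperature is then $t$, and
\begin{equation}
H=\sum_i(-h^2\nabla_i^2+x_i^2)+\frac1N\sum_{i<j}v(x_i-x_j),
\end{equation}
with $h^3=\zeta(3)/8N$. Here $v(x)=\int e^{ik\cdot x}\hat v(dk)$, where $\hat v$ is an even positive measure of mass $v(0)=\kappa tN$. For a probability measure $\nu$ we write $\hat\nu(k)=\int e^{ik\cdot x}d\nu$. The letters $c,C$ denote positive constants that may change from line to line.

The Gibbs state minimizes the free energy among states with mean number $N$. We call its one-body density matrix $D$. Define
\begin{align*}
b(E)&=(e^{E/t}-1)^{-1},\\
\Omega(K)&=t\Tr\ln(1-e^{-K/t}),\\
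S(X)&=\Tr[(1+X)\ln(1+X)-X\ln X].
\end{align*}
A state with one-body density matrix $X$ has entropy at most $S(X)$. For a one-body Hamiltonian $K>0$,
\begin{equation}
\Tr KX-tS(X)\ge\Omega(K),\label{var}
\end{equation}
with equality only at $X=b(K)$.

For $X\ge0$ with trace $N$ and density $N\rho_X$, the Hartree free energy is
\[
F(X)=\Tr(-h^2\nabla^2+x^2)X-tS(X)+\frac N2\int\rho_X\,v*\rho_X .
\]
The ideal-gas part is strictly convex and has compact sublevel sets in trace norm. The interaction is convex and continuous. Hence there is a unique minimizer $D_H$, and its normalized density $\rho$ is even. Linearizing the interaction at $D_H$ gives
\begin{align}
D_H&=b(K),\qquad K=-h^2\nabla^2+W>0,\nonumber\\
W&=x^2+v*\rho-\mu .
\end{align}

We first show that this ideal gas describes the exact state uniformly in $v$, in the sense that
\begin{equation}
R\equiv\Tr KD-tS(D)-\Omega(K)\le tN\Big(\frac\kappa2+2\sqrt\kappa\Big).\label{R}
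\end{equation}
We compare free energies as in Ref.~\cite{DS}, using a cutoff on occupation numbers so that no spectral gap is needed. Since $v$ is of positive type, for $n$ particles
\[
\frac1N\sum_{i<j}v(x_i-x_j)\ge\sum_iv*\rho(x_i)-\frac N2\int\rho\,v*\rho-\frac{nv(0)}{2N}.
\]
The exact free energy is therefore at least $F(D_H)+R-v(0)/2$.

For an upper bound, let $X=\min(D_H,L)$, and let $\phi\ge0$ be the square root of the density of $D_H-X$. Take the quasifree state with density matrix $X$ and displace the field by $\phi$. This state has density $N\rho$. Its kinetic energy is at most that of $D_H$, by the Hoffmann-Ostenhof inequality\cite{HO}. Its entropy is $S(X)\ge S(D_H)-N/L$, because the entropy of a mode has slope at most $1/L$ above occupation $L$. By Wick's theorem its interaction energy exceeds the Hartree term by
\[
\frac1{2N}\iint v(x-y)\big[|X(x,y)|^2+2\,{\rm Re}\,\phi(x)X(x,y)\phi(y)\big].
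\]
Inserting the Fourier representation of $v$ and using $0\le X\le L$ bounds this by $Lv(0)$. Thus $R\le v(0)/2+Lv(0)+tN/L$, and $L=\kappa^{-1/2}$ gives Eq.~(\ref{R}).

The Hartree condensate may be spread over many orbitals. We therefore fix an integer $M$ and define
\begin{equation}
f=N^{-1}\Tr(D_H-M)_+ .
\end{equation}
To compare $f$ with $N_0/N$, let $Q$ project onto the complement of a leading eigenvector of $D$. Let $e_0\le e_1\le\cdots$ be the eigenvalues of $K$. For $\eta>0$, rank-one interlacing shows that the eigenvalues of $K+\eta Q$ are at least $e_0,e_0+\eta,e_1+\eta,\dots$. Since $b(e_0)\le N$,
\[
\Omega(K+\eta Q)\ge\Omega(K)+\eta\Tr b(K+\eta)-t\ln(1+N).
\]
Equation (\ref{var}) for $K+\eta Q$ and $X=D$ now yields
\[
N-N_0\ge\Tr b(K+\eta)-\frac{R+t\ln(1+N)}\eta .
\]
The identity $1/b(E+\eta)=e^{\eta/t}/b(E)+e^{\eta/t}-1$ implies
\[
\Tr b(K+\eta)\ge\frac{N(1-f)}{1+(M+1)(e^{\eta/t}-1)} .
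\]
Letting $N\to\infty$ and then $\eta\to0$, we obtain, for every fixed $M$,
\begin{equation}
N_0/N\le f+o(1).\label{Nf}
\end{equation}

We now use the harmonic form of the trap. Let $X_y$ be the operator $X$ translated by $y$. Translation preserves kinetic energy and $\rho$ is even, so
\begin{align*}
&N^{-1}\Tr K[(D_H)_y-D_H]\\
&\qquad=y^2-\int\hat\rho(k)^2(1-\cos k\cdot y)\,\hat v(dk)\le y^2 .
\end{align*}
On the other hand, no unitary map lowers the energy of a nonnegative nonincreasing function of $K$, because such an operator already puts its largest occupations in the lowest levels. Consequently, whenever $0\le\varphi\le b$ and $b-\varphi$ is nonincreasing,
\begin{equation}
\Tr K[\varphi(K)_y-\varphi(K)]\le Ny^2 .\label{shift}
\end{equation}
The strength of the interaction has dropped out.

Suppose $f>0$, take $\varphi=(b-M)_+$, and write the density of $\varphi(K)$ as $Nf\rho_c$. Then $\rho_c$ is an even probability density. Only levels below $t\ln(1+1/M)$ contribute to it, so $\int\rho_cW\le t/M$. Equation (\ref{shift}) gives
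\begin{equation}
\int\rho_c(x)W(x+y)\,dx\le t/M+y^2/f .\label{rough}
\end{equation}

Since $W$ may vary on arbitrarily short scales, we pass to phase space through an inequality. Put $G(x)=\pi^{-3/2}e^{-x^2}$ and $G_d(x)=d^{-3}G(x/d)$. Let $|x,p\rangle$ be the coherent state with momentum $p$ and density $G_{\sqrt h}(\cdot-x)$. Then
\[
\langle x,p|K|x,p\rangle=p^2+\widetilde W(x),\quad\widetilde W=W*G_{\sqrt h}+\tfrac32h .
\]
We have $\widetilde W\ge0$ because $K>0$. Averaging Eq.~(\ref{rough}) gives
\begin{equation}
\int\rho_c(x)\widetilde W(x+y)\,dx\le\delta+\frac{y^2}f,\quad\delta=\frac tM+\frac{3h}f .\label{key}
\end{equation}
The coherent states resolve the identity with weight $(2\pi h)^{-3}=N/\pi^3\zeta(3)$. Jensen's inequality then gives the Berezin-Lieb bound
\begin{equation}
\Tr e^{-sK}\ge\frac{NZ(s)}{\zeta(3)s^3},\quad Z(s)=\Big(\frac s\pi\Big)^{3/2}\!\int e^{-s\widetilde W}.\label{BL}
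\end{equation}
Finally, $\min(b(E),M)\ge\sum_{n=1}^Me^{-nE/t}$, and hence
\begin{equation}
1-f\ge\frac{t^3}{\zeta(3)}\sum_{n=1}^M\frac{Z(n/t)}{n^3}.\label{count}
\end{equation}

\section{analytical results}
For the upper bounds we may pass to a subsequence on which $N_0/N\to\bar f>0$. By Eq.~(\ref{Nf}), $\liminf f\ge\bar f$ for every $M$, and $\delta\to t/M$.

\emph{The bound at all temperatures.} Write
\[
\int e^{-s\widetilde W}=\int dy\int dx\,\rho_c(x)e^{-s\widetilde W(x+y)} .
\]
Jensen's inequality and Eq.~(\ref{key}) give $Z(s)\ge f^{3/2}e^{-s\delta}$. We insert this in Eq.~(\ref{count}), let $N\to\infty$, and then let $M\to\infty$. The result is $1-\bar f\ge t^3\bar f^{3/2}$, which proves Eq.~(\ref{A}). This is a trap analogue of Roepstorff's bound for the uniform gas\cite{Roepstorff}.

\emph{Low temperatures.} For the contact equations of Ref.~\cite{Yang}, the bound $N_0/N\le1-t^3$ has a simple reason. If the thermal density is saturated at the condensate radius $r_1$, the effective potential outside is at most $r^2-r_1^2$ above $\mu$. The exterior alone then holds at least $t^3N$ atoms. For a general potential the mean field need not decrease outward, and another argument is needed.

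We show that there is an absolute constant $f_*<1$ such that
\begin{equation}
f\ge f_*\ \Longrightarrow\ Z(s)\ge e^{-s\delta}\quad\text{for all }s>0.\label{Z}
\end{equation}
The idea is that a pointlike condensate can only soften its own well, while an extended one offers the thermal atoms more room.

Rescale lengths by $\sqrt s$, keeping the names $\rho$ and $\rho_c$, and put $V(x)=s\widetilde W(x/\sqrt s)$. Then $Z(s)=\pi^{-3/2}\int e^{-V}$ and
\[
V=x^2+v_1*\rho+\text{const},
\]
with $v_1$ of positive type. Equation (\ref{key}) holds for $V$ with $s\delta$ in place of $\delta$.

Let $q$ be the smallest value of $|k|$ at which $\hat\rho_c(k)=1/2$. It exists because $\hat\rho_c$ is continuous and vanishes at infinity. If $f\ge2/3$, then $\hat\rho\ge f\hat\rho_c-(1-f)$ implies
\begin{equation}
\hat\rho_c(k)\hat\rho(k)\ge0\qquad(|k|\le q).\label{sign}
\end{equation}

We need an even probability density $\nu$ with
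\begin{equation}
\begin{gathered}
\hat\nu\ge\hat G,\qquad\hat\nu(k)=\hat G(k)\quad(|k|\ge q),\\
\int y^2\nu\le\frac{C_1}{1+q^2},
\end{gathered}\label{nu}
\end{equation}
where $C_1$ is absolute. For $q$ below any fixed threshold, $\nu=G$ will do.

For large $q$, choose a nonzero radial function $\psi$ whose Fourier transform is smooth, nonnegative and supported in $|k|<1/2$. Let $\chi$ be $\psi^2*(1+x^2)^{-3}$, normalized to unit mass. Then $\chi$ has a finite second moment and $\chi\ge c(1+|x|)^{-6}$. Moreover $\hat\chi\ge0$, and $\hat\chi$ vanishes for $|k|\ge1$. Let $0\le\vartheta\le1$ be a smooth radial cutoff, equal to one near the origin and supported in a ball on which $\hat\chi(k)\ge e^{-Ck^2}$. Set
\[
\hat\nu(k)=\hat\chi(k/q)+e^{-k^2/4}[1-\vartheta(k/q)].
\]
The two Fourier conditions in Eq.~(\ref{nu}) hold once $q^2\ge4C$. Near $k=0$ only the first term is present, so $\nu$ has unit mass and second moment $q^{-2}\int y^2\chi$.

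It remains to check that $\nu\ge0$. In position space the first term is at least $cq^{-3}(1+|x|)^{-6}$. The second term and its $k$-derivatives up to order six have $L^1$ norms at most $Ce^{-cq^2}$. Its inverse transform is therefore bounded in modulus by $Ce^{-cq^2}(1+|x|)^{-6}$. Hence $\nu\ge0$ for large $q$, and Eq.~(\ref{nu}) is established.

By Eqs.~(\ref{sign}) and (\ref{nu}),
\[
\int[\rho_c*(\nu-G)]\,v_1*\rho=\int\hat\rho_c\hat\rho\,(\hat\nu-\hat G)\,\hat v_1(dk)\ge0 .
\]
Combining this with Eq.~(\ref{key}), averaged over $\nu$, gives
\begin{align}
\int(\rho_c*G)V-\frac32&\le\int(\rho_c*\nu)V-\int y^2\nu\nonumber\\
&\le s\delta+\frac{1-f}f\,\frac{C_1}{1+q^2}.\label{loss}
\end{align}

The last term is offset by the width of the condensate. We use the Bhattacharyya overlap familiar from information theory,
\[
J=\|\rho_c*\sqrt G\|_2^2=\iint\rho_c(x)\rho_c(x')e^{-|x-x'|^2/4}.
\]
The Cauchy-Schwarz and Jensen inequalities give
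\begin{align}
\sqrt{JZ(s)}&\ge\iint\rho_c(x)G(y)e^{[y^2-V(x+y)]/2}\nonumber\\
&\ge\exp\Big[\frac34-\frac12\int(\rho_c*G)V\Big].\label{CS}
\end{align}
Choose $k$ with $|k|=q$ and $\hat\rho_c(k)=1/2$. From $1-e^{-a}\ge a/(1+a)$ we have
\[
1-\cos k\cdot z\le\min(2,q^2z^2/2)\le2(1+q^2)(1-e^{-z^2/4}).
\]
Averaging over $z=x-x'$ gives $3/4\le2(1+q^2)(1-J)$. Since $-\ln J\ge1-J$, Eqs.~(\ref{loss}) and (\ref{CS}) imply
\begin{equation}
\ln Z(s)\ge-s\delta+\frac1{1+q^2}\Big[\frac38-C_1\frac{1-f}f\Big].
\end{equation}
The gain and the loss depend on $q$ in the same way. This proves Eq.~(\ref{Z}) with $f_*=\max\{2/3,\,8C_1/(8C_1+3)\}$.

If $\bar f>f_*$, then Eqs.~(\ref{count}) and (\ref{Z}) give $1-\bar f\ge t^3$. Hence $\bar f\le\max(f_*,1-t^3)$ in every case. The ideal gas attains $1-t^3$, so Eq.~(\ref{B}) holds with $t_*^3=1-f_*$.

\emph{High temperatures: upper bound.} Let $A=(1-K/t)_+$. On $0<E\le t$ we have $|b'(E)|\ge1/2t$, so Eq.~(\ref{shift}) applies to $A/2$. Using $A=1-K/t+(K/t-1)_+$, we find for the Hilbert-Schmidt norm
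\begin{align*}
\|A_y-A\|_2^2&=2\Tr A(A-A_y)\\
&\le\frac2t\Tr K(A_y-A)\le\frac{4Ny^2}t .
\end{align*}
Let $a(x,p)=\langle x,p|A|x,p\rangle$. Every operator $X$ satisfies $(2\pi h)^{-3}\iint|\langle x,p|X|x,p\rangle|^2\le\|X\|_2^2$. We apply this to $A_y-A$ and let $y\to0$ along each axis. Together with the Sobolev inequality in $x$, this gives
\[
\int dp\,\|a(\cdot,p)\|_{L^6}^2\le C\iint|\nabla_xa|^2\le C/t .
\]
Since $A\ge1-K/t$, we have $a\ge1/4$ when $p^2\le t/4$ and $x$ lies in $\Sigma=\{\widetilde W\le t/2\}$. The volume of $\Sigma$ thus obeys
\begin{equation}
t^{3/2}|\Sigma|^{1/3}\le C/t .\label{vol}
\end{equation}

Now take $M=16$, so that $\delta\le t/8$ for large $N$. Let $\nu$ be uniform on the ball of radius $\sqrt{ft/8}$. Equation (\ref{key}) gives $\int(\rho_c*\nu)\widetilde W\le t/4$. Because $\widetilde W\ge0$, at least half the mass of $\rho_c*\nu$ lies in $\Sigma$. Its density is at most the inverse volume of the ball, so $|\Sigma|\ge c(ft)^{3/2}$. With Eq.~(\ref{vol}) this gives $f\le Ct^{-6}$, the upper bound in Eq.~(\ref{C}).

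\emph{A repulsive potential with a stiff central well.} For the lower bound we arrange that a fraction $\epsilon$ of the atoms sits at the origin, compressed by a shell containing all the others. A well of curvature $1/\epsilon$ can hold a thermal fraction of order $t^3\epsilon^{3/2}$. This is less than $\epsilon$ when $\epsilon\ll t^{-6}$, and the excess must condense. Mildly repulsive energies are known to have minimizers on low-dimensional sets\cite{Balague}. What we need in addition is the large curvature.

Let $\sigma_r$ be the uniform probability measure on the sphere of radius $r$, with $\sigma_0$ the point mass at the origin. Put $\rho_\epsilon=\epsilon\sigma_0+(1-\epsilon)\sigma_1$. For all small $\epsilon$ we construct a smooth radial function $w$ of positive type, with bounded derivatives, such that $Y=x^2+w*\rho_\epsilon-\text{const}$ satisfies
\begin{equation}
\begin{gathered}
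Y(0)=Y(1)=0,\qquad Y(r)>0\ \text{otherwise},\\
Y''(0)\ge c_1/\epsilon,\qquad w'(r)\le\Lambda r .
\end{gathered}\label{design}
\end{equation}
The constants $c_1,\Lambda>0$ will not depend on $\epsilon$.

With $j(r)=\sin r/r$, consider first
\[
P(r)=r^2-1+\tfrac32j(\pi r)-\tfrac12j(2\pi r).
\]
It has double zeros at $0$ and $1$, with $P''(0)=2+\pi^2/6$ and $P''(1)=6$. It is positive for $r>1$, since $(rP)'\ge3r^2-3$. If it had a zero in $(0,1)$, Rolle's theorem would give three zeros of $(rP)'''$ there. This is impossible, because $(rP)'''$ is a quadratic polynomial in $\cos\pi r$. Hence
\begin{equation}
P(r)\ge c\min\{r^2,(r-1)^2\}.\label{P}
\end{equation}

The stiffness comes from a truncated Coulomb potential. Put $d=10\epsilon\le1/4$, and let $u(r)=1/r$ for $r<1-d$ and $u=0$ otherwise. Its Fourier transform is $4\pi[1-\cos k(1-d)]/k^2\ge0$. Thus $G_d*u$ is smooth, radially decreasing and of positive type. Spherical averaging gives
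\[
u*\sigma_1(r)=(1-d-|1-r|)_+/2r .
\]
We can therefore write $u*\rho_\epsilon=u_1+u_2$, where
\[
u_1=\frac\epsilon r-\frac{(1-\epsilon)d}{2\max(r,d)} .
\]
Here $u_2=(1-\epsilon)/2$ for $r<1-d$, while for $r>1-d$
\[
u_2=-\frac\epsilon r+(1-\epsilon)\frac{d+(1-d-|1-r|)_+}{2r}.
\]
Set $s_i=G_d*u_i$. The function $u_2$ is a bounded Lipschitz function, uniformly in $d$, plus a function bounded by $2\epsilon$. So $s_2$ and its first two derivatives are bounded by $C/d$.

The function $s_1$ is a Coulomb potential. Jensen's inequality gives $G_d*\sigma_d\ge G_d/e$, and hence
\[
\nabla^2s_1=4\pi G_d*\big[\tfrac12(1-\epsilon)d\,\sigma_d-\epsilon\sigma_0\big]\ge\frac\pi5\,d\,G_d .
\]
It follows that $s_1$ increases with $r$ and that $s_1''(0)\ge c/d^2$. The charges have total size at most $d$ and are smeared over a length $d$, so $|s_1|\le C$. By Newton's theorem, $|s_1'|+|s_1''|\le C$ for $r\ge1/2$.

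For a small constant $\lambda$, let $k_1=\pi-\lambda$, $k_2=2\pi-\lambda$ and
\begin{equation}
w=A_1j(k_1r)+A_2j(k_2r)+\lambda d\,G_d*u .
\end{equation}
Convolution with $\rho_\epsilon$ multiplies $j(kr)$ by $\hat\rho_\epsilon(k)=\epsilon+(1-\epsilon)j(k)$. With $a_i=A_i\hat\rho_\epsilon(k_i)$,
\[
Y=r^2+a_1j(k_1r)+a_2j(k_2r)+\lambda d(s_1+s_2)-\text{const}.
\]
We impose $Y(0)=Y(1)=Y'(1)=0$. At $\lambda=0$ these conditions read $a_1+a_2=1$ and $a_1-a_2=2$. The linear system is nonsingular, so $(a_1,a_2)=(3/2,-1/2)+O(\lambda)$, uniformly in $d$.

On $[0,1/2]$, the function $Y-\lambda d[s_1-s_1(0)]-P$ has a double zero at $0$ and second derivative $O(\lambda)$. On $[1/2,\infty)$, the function $Y-P$ has a double zero at $1$ and second derivative $O(\lambda)$. Fix $\lambda$ small. Then Eq.~(\ref{P}) and the monotonicity of $s_1$ give the first line of Eq.~(\ref{design}), together with $Y''(0)\ge c\lambda/d$.

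Since $j(k_1)>0>j(k_2)$, both $A_1$ and $A_2$ are positive and bounded for small $\epsilon$. Hence $w$ is of positive type. Its last term is decreasing, so $w'\le(A_1k_1^2+A_2k_2^2)r/3$. This completes Eq.~(\ref{design}).

The measure $\rho_\epsilon$ is the only radial probability measure that minimizes
\[
\mathcal E(\nu)=\int x^2\nu+\tfrac12\int\nu\,w*\nu .
\]
Indeed, $\mathcal E(\nu)-\mathcal E(\rho_\epsilon)$ is the sum of $\int Y\nu$ and the nonnegative interaction energy of $\nu-\rho_\epsilon$. The first term vanishes only if $\nu=\rho_{\epsilon'}$ for some $\epsilon'$. The second is then at least $\frac12A_1(\epsilon-\epsilon')^2[1-j(k_1)]^2$.

To make the force repulsive everywhere, let $\theta=1/(1+\Lambda)$ and define
\begin{equation}
\begin{gathered}
w_\ell(r)=[\theta w(r)+(1-\theta)\ell^2]e^{-r^2/\ell^2},\\
v(x)=\ell^2w_\ell(|x|/\ell).
\end{gathered}\label{v}
\end{equation}
Since $\theta\Lambda=1-\theta$,
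\[
w_\ell'(r)\le re^{-r^2/\ell^2}[-(1-\theta)+2w(0)/\ell^2].
\]
For large $\ell$, the potential $v$ is thus a positive, strictly decreasing Schwartz function with a positive Fourier transform. It does not depend on $N$.

\emph{Condensation in the central well.} Put $\alpha=\theta c_1/4\epsilon$ and $\epsilon=c_2(1+t)^{-6}$. We choose the absolute constant $c_2$ so small that the construction applies and
\begin{equation}
t^3\alpha^{-3/2}\le\epsilon/4 .\label{cap}
\end{equation}
From here on, constants may depend on $t$ and $\epsilon$.

We first locate the Hartree density $\rho$, which is radial by uniqueness. Let $\rho'(x)=\ell^3\rho(\ell x)$. Equation (\ref{var}) gives
\[
\Tr(-h^2\nabla^2+x^2/\ell)D_H-tS(D_H)\ge-C\ell^{3/2}N .
\]
As a trial state, use one orbital whose density is $\rho_\epsilon$ dilated by $\ell$ and smoothed over a unit length. Its kinetic energy is at most $CN$. Compare the two values of $F/N\ell^2$, cancel the constant $(1-\theta)\ell^2/2$, and use $\ell^2(e^{-r^2/\ell^2}-1)\ge-r^2$. As $\ell\to\infty$ we obtain, uniformly in $N$,
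\[
\Big(\theta-\frac1\ell\Big)\int x^2\rho'+\frac\theta2\int\rho'\,(we^{-r^2/\ell^2})*\rho'\le\theta\mathcal E(\rho_\epsilon)+o(1).
\]
The second moments of $\rho'$ are therefore bounded, and every weak limit minimizes $\mathcal E$. Thus $\rho'\to\rho_\epsilon$ weakly, uniformly in $N$.

The second and third derivatives of $w_\ell$ are uniformly bounded, and its Hessian converges locally uniformly to that of $\theta w-(1-\theta)x^2$. Hence the Hessian of $W$ is uniformly bounded. At the point $\ell x$ it converges, locally uniformly in $x$, to $\theta$ times the Hessian of $Y$. So there is an $r_0\in(0,1)$ such that, for large $\ell$ and all $N$, the ball $B=\{|x|\le r_0\ell\}$ satisfies
\begin{equation}
\int_B\rho\ge\frac{3\epsilon}4,\qquad W\ge W(0)+\alpha x^2\ \text{in }B.\label{ball}
\end{equation}

For large $\ell$ we also have $W\ge1$ outside $B$. Suppose instead that $W(r_1)<1$ for some $r_1\ge r_0\ell$. The bound on $W''$ then gives $\widetilde W\le C$ on a shell of unit thickness on one side of $r_1$. Equation (\ref{BL}) would imply $N\ge\Tr e^{-K/t}\ge c\ell^2N$, which is false for large $\ell$. We now fix $\ell$, allow constants to depend on it, and let $N\to\infty$.

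The conditions $K>0$ and $\Tr b(K)=N$ keep $\mu$ bounded. Every subsequence therefore has a further subsequence on which $W$ and its first two derivatives converge uniformly. The limit $W_\infty$ is nonnegative, since $\widetilde W\ge0$, and $W_\infty\ge\alpha x^2$ in $B$. In the Feynman-Kac formula for $e^{-sK}$ the paths have width of order $h\sqrt s$. Dominated convergence gives
\[
\frac{\Tr1_Be^{-sK}}N\to\frac{(\pi/s)^{3/2}}{\pi^3\zeta(3)}\int_Be^{-sW_\infty}\le\frac{\alpha^{-3/2}}{\zeta(3)s^3}.
\]
For $E>\tau>0$ and any integer $L\ge1$,
\[
b(E)\le(1-e^{-L\tau/t})^{-1}\sum_{n=1}^Le^{-nE/t}.
\]
Letting $L\to\infty$ after $N\to\infty$ and using Eq.~(\ref{cap}), we see that the levels above $\tau$ put at most $[\epsilon/4+o(1)]N$ atoms in $B$. By Eq.~(\ref{ball}), for every $\tau>0$,
\begin{equation}
\sum_{e_i\le\tau}b(e_i)\ge[\epsilon/2-o(1)]N .\label{low}
\end{equation}

In particular $e_0\to0$, which forces $W(0)\to0$. Outside $B$ we have $W\ge\max(1,x^2-C)$. Together with Eq.~(\ref{ball}) and the Hessian bound, this gives
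\[
cx^2\le W(x)-W(0)\le Cx^2\quad\text{for all }x.
\]
In the variable $x/\sqrt h$, the potential of $[K-W(0)]/h$ obeys the same bounds and converges locally uniformly to an isotropic harmonic one. Its eigenvalues converge accordingly, so $ch\le e_1-e_0\le Ch$. The min-max principle also gives $e_i-e_0\ge ch\,i^{1/3}-Ch$. These two estimates imply $e_i\ge ch\,i^{1/3}$ for all $i\ge1$. Using $b(E)\le t/E$,
\begin{equation}
\sum_{i\ge1,\ e_i\le\tau}b(e_i/2)\le C\tau^2N .\label{few}
\end{equation}
Since $\tau$ is arbitrary, Eqs.~(\ref{low}) and (\ref{few}) give $b(e_0)\ge[\epsilon/2-o(1)]N$.

It remains to return to the exact Gibbs state. Let $Q$ now project onto the excited levels of $K$, and put $\eta=(e_1-e_0)/2$. Equation (\ref{var}) for $K-\eta Q$ gives
\[
\Tr QD\le\frac R\eta+\sum_{i\ge1}b(e_i-\eta).
\]
For fixed $v$, Eq.~(\ref{R}) gives $R=O(N^{1/2})$, so $R/\eta=O(N^{5/6})$. In the sum, the levels below $\tau$ are controlled by Eq.~(\ref{few}), because $e_i-\eta\ge e_i/2$. For the other levels, $b(e_i-\eta)/b(e_i)\to1$ uniformly. Hence $\Tr QD\le N-b(e_0)+o(N)$, and
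\begin{equation}
\liminf_{N\to\infty}\frac{N_0}N\ge\frac\epsilon2=\frac{c_2}2(1+t)^{-6}.
\end{equation}
This is the lower bound in Eq.~(\ref{C}).

\section{summary}
We have bounded the condensate fraction of a harmonically trapped Bose gas over all nonnegative positive-type potentials with $U(0)\ll k_BT$, starting from the many-body Hamiltonian. The interaction-independent law is an upper envelope. It equals $1-(T/T_0)^3$ at low temperature, and it decays with the optimal exponent $6$ at high temperature. Because the envelope is positive at every temperature, the ideal law ceases to be an upper bound before $T_0$ is reached. The decrease of $T_c$ found for contact and for weak interactions is therefore not a general consequence of repulsion.

We have not optimized $t_*$ or the constants in Eq.~(\ref{C}), and the exact envelope at intermediate temperatures remains open. The potentials that raise $T_c$ depend on the target temperature and act across the whole cloud, so they do not conflict with the negative shifts measured in alkali gases.

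\end{document}
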